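\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Euclidean quadruples in Banach spaces]{Every infinite-dimensional Banach space contains every Euclidean quadruple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every four-point subset of a Hilbert space embeds isometrically into every infinite-dimensional Banach space. The same is proved, for every $k$, for all sets of $k+2$ points which affinely span $\R^k$ and have no three points on a line. This settles the four-point case of Ostrovskii's problem on a finite isometric Dvoretzky theorem and extends Shkarin's theorem on affinely independent sets. The problem for arbitrary finite sets remains open.
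\end{abstract}


\maketitle

\section{Introduction}

All normed spaces in this paper are real. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product of $\R^n$, and $S^{n-1}$ for the Euclidean unit sphere. The \emph{dimension} of a finite subset $F$ of $\ell_2$ is the dimension of its affine hull. We say that $F$ \emph{embeds isometrically} into a normed space $X$ if there is a map $\varphi\colon F\longrightarrow X$ with $\|\varphi(a)-\varphi(a')\|=|a-a'|$ for all $a,a'\in F$.

Dvoretzky's theorem \cite{Dv} states that, given $n$ and $\eps>0$, every normed space of sufficiently large dimension has a subspace at Banach--Mazur distance at most $1+\eps$ from $\ell_2^n$. One cannot take $\eps=0$, as the finite-dimensional subspaces of $c_0$ are polyhedral. For finite sets the usual examples give no such obstruction: $c_0$ contains every finite metric space, and it follows from a theorem of Ball \cite{Ball} that each $\ell_p$ contains every finite subset of $\ell_2$. In 2015, M.~I.~Ostrovskii posed the following question.

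\begin{problem}[\cite{Ost}, see also \cite{KO}]
Does every finite subset of $\ell_2$ embed isometrically into every infinite-dimensional Banach space?
\end{problem}

The answer is positive for equilateral sets (Brass \cite{Brass}, Dekster \cite{Dek}) and, more generally, for affinely independent sets (Shkarin \cite{Sh}; Kilbane \cite{Kil} gave another proof). These results rest on the fact that the edge lengths of a nondegenerate simplex can be perturbed freely, so the error in Dvoretzky's theorem can be absorbed. An affinely dependent set lies on the boundary of the set of Euclidean metrics, and there this argument breaks down. Indeed, Kilbane showed that an isometric embedding of three points need not extend to a fourth one, however close the space is to a Euclidean plane \cite[Theorem 3.2]{Kil}. Moreover, the analogous question for subsets of $\ell_p$, $p\neq 2$, and spaces isomorphic to $\ell_p$ has a negative answer, given by a planar five-point set \cite{KO}.

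Some special planar quadruples are known to embed into every space of dimension at least two. For rhombi this follows from the area argument of Nordlander \cite{Nord}, in which a configuration is moved around the unit circle and one of its squared distances is shown to be correct on average. For quadruples with three collinear points the result is stated in \cite[Section 5]{Kil}.

Our aim is to settle the problem for \emph{all} quadruples and, for any number of points, for all sets with a single affine dependence and no three collinear points. For each $N\geq 4$, the latter sets form a dense open part of the boundary of the set of $N$-point Euclidean metrics, while Shkarin's theorem covers the interior. We do not solve the problem in full. In particular, we do not know the answer for general five-point subsets of the plane.

Let us comment on the method. We adjust all distances but one by a fixed point argument, in the spirit of \cite{Brass,Dek,Kil}, and we treat the last one by averaging over rotations, in the spirit of \cite{Nord}. The average of the error vanishes only to first order, so this alone does not produce a change of sign. We show that a constant sign forces the deviation of the norm from the Euclidean one to be a polynomial of bounded degree, up to second order. In that case we move one point out of the affine hull of the others. The resulting gain grows linearly with the dimension of the space, and the other second order terms do not.

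\section{The Result}

Our main result reads as follows.

\begin{theorem}\label{main}
Let $F$ be a finite subset of $\ell_2$ satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $F$ has at most $\dim F+2$ points, and no three of them are collinear;
\item[(b)] $F$ has at most four points.
\end{itemize}
Then there is $m=m(F)$ such that $F$ embeds isometrically into every normed space of dimension at least $m$. In particular, $F$ embeds isometrically into every infinite-dimensional Banach space.
\end{theorem}

The proof is split into several propositions. The first one reduces the theorem to small, suitably normalized perturbations of the Euclidean norm.

Let $\mathcal{F}_n$ be the space of continuous functions $f\colon\R^n\longrightarrow\R$ such that $f(tx)=t^2f(x)$ for all $t\in\R$. We identify it with the space of even continuous functions on $S^{n-1}$. The norms $\|f\|_\infty$ and $\|f\|_2$, as well as orthogonality, refer to $S^{n-1}$ with its invariant probability measure. We denote by $\HH_d$ the space of harmonic homogeneous polynomials of degree $d$ on $\R^n$, which we also regard as functions on $S^{n-1}$. We call a norm on $\R^n$ \emph{balanced} if
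\begin{equation}\label{balanced}
\|x\|^2=|x|^2+f(x)\qquad\text{with}\qquad f\perp\HH_0\oplus\HH_2,
\end{equation}
and we call $\delta=\|f\|_\infty$ its \emph{deviation}. The normalization is obtained by the standard variational argument for the $\ell$-position (see \cite{GM}).

\begin{proposition}\label{reduction}
Given $n\geq 2$ and $\delta_0>0$, every normed space of sufficiently large dimension has a subspace isometric to $\R^n$ with a balanced norm of deviation at most $\delta_0$.
\end{proposition}

\begin{proof}
Let $\eps>0$. By Dvoretzky's theorem, we may start with a norm $\|\cdot\|_0$ on $\R^n$ such that $|x|^2\leq\|x\|_0^2\leq(1+\eps)|x|^2$. The function $J(A)=\int_{S^{n-1}}\|Ax\|_0^2\,dx$ satisfies $J(A)\geq\frac1n\operatorname{tr}(A^TA)$, so it attains its minimum on $SL(n)$ at some $A$, and
$$
1\leq\tfrac1n\operatorname{tr}(A^TA)\leq J(A)\leq J(I)\leq 1+\eps.
$$
The singular values of $A$ have product one and mean square at most $1+\eps$, so they tend to one as $\eps\to0$. Put $\|x\|=\|Ax\|_0/\sqrt{J(A)}$ and $f=\|\cdot\|^2-|\cdot|^2$. Then $f\perp\HH_0$, and $\|f\|_\infty\leq\delta_0$ if $\eps$ is small. If $B$ is symmetric with trace zero, the function
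$$
t\longmapsto\int_{\R^n}\|e^{tB}x\|^2e^{-|x|^2/2}\,dx=\int_{\R^n}\|x\|^2e^{-|e^{-tB}x|^2/2}\,dx
$$
has a minimum at $t=0$. Differentiating the right-hand side, we get $\|\cdot\|^2\perp\langle B\,\cdot,\cdot\rangle$. Hence $f\perp\HH_2$.
\end{proof}

We now need two estimates for functions in $\mathcal F_n$. The first one is a well-known consequence of convexity.

\begin{proposition}\label{lipschitz}
Let $g\in\mathcal F_n$ be such that $\|g\|_\infty\leq1$ and $g+2|\cdot|^2$ is convex. Then, on the ball $\{|x|\leq R\}$, the function $g$ is Lipschitz with constant $\bigl(2(R+1)^2+2\bigr)\|g\|_\infty^{1/2}$.
\end{proposition}

\begin{proof}
We may assume that $t=\|g\|_\infty^{1/2}>0$. For $|x|\leq R$ and $|u|=1$, the function $\phi(s)=g(x+su)+2s^2$ is convex. So, for $0<s\leq t$,
$$
\frac{g(x+su)-g(x)}{s}\leq\frac{\phi(t)-\phi(0)}{t}\leq\bigl(2(R+1)^2+2\bigr)t.
$$
It remains to subdivide an arbitrary segment of the ball and to use both of its orientations.
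\end{proof}

The second estimate uses spherical harmonics. Let $n\geq4$, and let $G_d=G_{d,n}$ be the Gegenbauer polynomial associated with $\HH_d$, normalized by $G_d(1)=1$. For $|t|<1$, let $T_th(x)$ be the mean of $h$ over $\{y\in S^{n-1}\colon\langle x,y\rangle=t\}$. We use the following classical facts (see \cite[Chapters 2 and 3]{AH}).
\begin{itemize}
\item[(H1)] $T_tH=G_d(t)H$ for $H\in\HH_d$.
\item[(H2)] $\|H\|_\infty^2\leq\dim(\HH_d)\,\|H\|_2^2$ for $H\in\HH_d$. For fixed $n$ and $|t|<1$, one has $\dim(\HH_d)=O(d^{\,n-2})$ and $G_d(t)=O(d^{-(n-2)/2})$ as $d\to\infty$.
\item[(H3)] For fixed $d$ and $|t|\leq1$, one has $G_{d,n}(t)\longrightarrow t^d$ as $n\to\infty$.
\item[(H4)] $\int_{S^{n-1}}|\nabla H|^2=d(2d+n-2)\|H\|_2^2$ for $H\in\HH_d$, where $\nabla$ is the gradient in $\R^n$.
\end{itemize}
Throughout, $U$ runs over $SO(n)$ and $dU$ is the Haar probability measure. Let $h$ be a continuous function on $S^{n-1}$ with components $h_d\in\HH_d$. By (H1), for unit vectors $v_l$ and real numbers $c_l$,
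\begin{equation}\label{parseval}
\int\Bigl|\sum_lc_l\,h(Uv_l)\Bigr|^2dU=\sum_{d\geq0}\|h_d\|_2^2\sum_{l,l'}c_lc_{l'}\,G_d(\langle v_l,v_{l'}\rangle).
\end{equation}

Let $k<n$ and regard $\R^k$ as a subspace of $\R^n$. Fix pairwise non-parallel unit vectors $v_1,\dots,v_M\in\R^k$, $M\geq2$, and nonzero numbers $c_1,\dots,c_M$ with sum zero. For $f\in\mathcal F_n$, we put
\begin{equation}\label{defL}
Lf(U)=\sum_{l=1}^Mc_l\,f(Uv_l).
\end{equation}
The next proposition says that a one-sided bound for $Lf$ already forces $f$ to be uniformly close to the kernel of $L$.

\begin{proposition}\label{stability}
Let $L$ be as in \eqref{defL}.
\begin{itemize}
\item[(i)] The kernel of $L$ in $\mathcal F_n$ contains $\HH_0$ and is a sum of spaces $\HH_d$ with $d$ even and $d\leq M-2$.
\item[(ii)] There is $C=C(L,n)$ such that, if $g\in\mathcal F_n$ is orthogonal to $\ker L$ and $Lg\geq-\eta$ on $SO(n)$ for some $\eta\geq0$, then $\|g\|_\infty\leq C\eta$.
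\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $\lambda_d=\sum_{l,l'}c_lc_{l'}G_d(\langle v_l,v_{l'}\rangle)$. Then $\lambda_0=0$ and, by \eqref{parseval}, $\lambda_d\geq0$ for every $d$. Again by \eqref{parseval}, it is enough to show that $\lambda_d>0$ for $d\geq M-1$. For $l\geq2$, choose a linear form $\ell_l$ on $\R^k$ with $\ell_l(v_l)=0$ and $\ell_l(v_1)\neq0$, and let $p=\langle v_1,\cdot\rangle^{d-M+1}\ell_2\cdots\ell_M$. The polynomial
$$
H(x)=\sum_{j\geq0}\frac{(-1)^j}{(2j)!}\,x_{k+1}^{2j}\,(\Delta^jp)(x_1,\dots,x_k)
$$
belongs to $\HH_d$ and coincides with $p$ on $\R^k$. So $\sum_lc_lH(v_l)=c_1p(v_1)\neq0$, and $\lambda_d>0$.

(ii) By (H2), $\lambda_d\longrightarrow\sum_lc_l^2>0$, so the nonzero $\lambda_d$ are bounded away from zero. Since $\int Lg\,dU=0$ and $Lg\geq-\eta$, we have $\int|Lg|\,dU\leq2\eta$. Therefore, \eqref{parseval} gives
\begin{equation}\label{L2}
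\|g\|_2^2\leq C\int|Lg|^2\,dU\leq C\eta\,\|g\|_\infty,
\end{equation}
where $C$ may change from one occurrence to the next.

We may assume that $c_1>0>c_2$. Fix $x\in S^{n-1}$. Averaging the inequality $Lg\geq-\eta$ over all $U$ with $Uv_i=x$, we get
$$
c_i\,g(x)\geq-\eta-\sum_{l\neq i}|c_l|\,T_{\langle v_i,v_l\rangle}|g|(x)\qquad(i=1,2).
$$
Hence $|g|\leq C\eta+C\sum_{t\in\Theta}T_t|g|$ for a fixed finite set $\Theta\subset(-1,1)$. Substituting this inequality into itself,
$$
|g|\leq C\eta+C\sum_{s,t\in\Theta}T_sT_t|g|.
$$
By (H1), (H2) and the Cauchy--Schwarz inequality, every continuous $h$ satisfies
$$
\|T_sT_th\|_\infty\leq\sum_{d}|G_d(s)G_d(t)|\sqrt{\dim(\HH_d)}\,\|h_d\|_2
\leq C\Bigl(\sum_d(1+d)^{-(n-2)}\Bigr)^{1/2}\|h\|_2,
$$
and the last series converges because $n\geq4$. Together with \eqref{L2}, this yields
$$
\|g\|_\infty\leq C\eta+C\|g\|_2\leq C\eta+C\sqrt{\eta\,\|g\|_\infty},
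$$
and (ii) follows.
\end{proof}

The core of the proof of Theorem \ref{main} is the next proposition.

\begin{proposition}\label{circuit}
Let $k\geq2$, and let $F\subset\R^k$ be a $k$-dimensional set of $N=k+2$ points, no three of which are collinear. Then there are $n$ and $\delta_0>0$ such that $F$ embeds isometrically into $\R^n$ with any balanced norm of deviation at most $\delta_0$.
\end{proposition}

\begin{proof}
Write $F=\{a_1,\dots,a_N\}$ and $a_{ij}=a_i-a_j$. Up to a factor, there is a unique $\alpha\in\R^N\setminus\{0\}$ with $\sum_i\alpha_i=0$ and $\sum_i\alpha_ia_i=0$. As no three points are collinear, at least four of its coordinates are nonzero. We may assume that $\alpha_N=1$ and $\alpha_1\neq0$. For arbitrary vectors $y_i$ we have
\begin{equation}\label{lagrange}
-\sum_{i>j}\alpha_i\alpha_j|y_i-y_j|^2=\Bigl|\sum_i\alpha_iy_i\Bigr|^2.
\end{equation}
For $h\in\mathcal F_n$, define
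$$
Lh(U)=-\sum_{i>j}\alpha_i\alpha_j\,h(Ua_{ij}).
$$
We claim that, after collecting the terms with parallel $a_{ij}$ and dropping zero coefficients, $L$ has the form \eqref{defL}. The coefficients add up to zero by \eqref{lagrange}, so we only have to check that one of them is nonzero. Choose $i\neq j$ with $\alpha_i\alpha_j>0$. If $a_{ij}=t\,a_{pq}$ for another pair $\{p,q\}$, then the two pairs are disjoint, because no three points are collinear. This relation is an affine dependence, so it is proportional to $\alpha$, which gives $\alpha_i=-\alpha_j$. This is impossible, so the term with $a_{ij}$ does not cancel. Note that the resulting number $M$ of terms depends only on $F$.

The dimension $n\geq k+2$ will be chosen in Step 4, depending only on $F$. Consider a norm as in \eqref{balanced}. We may assume that $\delta>0$, and we take $\delta$ as small as needed in terms of $F$ and $n$. The constants $C$, and those implied by $O(\cdot)$, may depend on $F$ and $n$. The positive constants $K_1$, $K_2$, $\kappa$ depend \emph{only on $F$}.

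\medskip
\noindent{\it Step 1: adjusting all distances but one.} Let $\xi=(S,b)$, where $S$ is a symmetric operator on $\R^k$ and $b\in\R^k$. Given $U\in SO(n)$ and $z\perp U(\R^k)$, consider the points
$$
y_i=U(a_i+Sa_i)\quad(i<N),\qquad y_N=U(a_N+Sa_N+b)+z.
$$
Let $\chi_N=1$ and $\chi_i=0$ for $i<N$. For $i>j$ we have
$$
y_i-y_j=U(a_{ij}+\xi_{ij})+\chi_iz,\qquad\text{where}\qquad\xi_{ij}=Sa_{ij}+\chi_ib.
$$
So the equality $\|y_i-y_j\|=|a_{ij}|$ means that
\begin{equation}\label{system}
2\langle a_{ij},\xi_{ij}\rangle=-|\xi_{ij}|^2-\chi_i|z|^2-f(y_i-y_j).
\end{equation}
Let $\Lambda\xi$ be the vector of the left-hand sides of \eqref{system} for all pairs $i>j$ other than $(N,1)$. The linear map $\Lambda$ acts between spaces of dimension $k(k+3)/2$, and it is injective. Indeed, if $\Lambda\xi=0$, then $S=0$ because $a_1,\dots,a_{N-1}$ are affinely independent, and then $b=0$ because $a_2,\dots,a_N$ are affinely independent.

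Applying $\Lambda^{-1}$, we write these equations as $\xi=\Gamma(\xi)$. By Proposition \ref{lipschitz}, $f$ is $O(\sqrt\delta)$-Lipschitz on bounded sets. Hence, for $|\xi|,|z|\leq r\leq1$, the map $\Gamma$ is bounded by $C(r^2+\delta)$ and has Lipschitz constant at most $C(r+\sqrt\delta)$. Fix a small $r>0$ and let $\delta\leq r^2$. Then $\Gamma$ is a $\frac12$-contraction of the ball $\{|\xi|\leq r\}$ into itself. Its fixed point $\xi=\xi(U,z)$ is continuous in $(U,z)$ and satisfies
\begin{equation}\label{xi}
|\xi|\leq2|\Gamma(0)|\leq C(|z|^2+\delta).
\end{equation}
With this $\xi$, we define
$$
\Phi(U,z)=-\alpha_1\bigl(\|y_N-y_1\|^2-|a_{N1}|^2\bigr).
$$
All the other distances are correct, so \eqref{lagrange} gives
\begin{equation}\label{Phi}
\Phi(U,z)=|z|^2+|b|^2-\sum_{i>j}\alpha_i\alpha_j\,f(y_i-y_j).
\end{equation}
A zero of $\Phi$ provides the desired embedding. Suppose, to get a contradiction, that there is none. For $|z|=r$ we have $\Phi\geq r^2-C\delta>0$. By continuity,
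\begin{equation}\label{positive}
\Phi(U,z)>0\qquad\text{for all $U$ and all $z\perp U(\R^k)$ with $|z|\leq r$.}
\end{equation}

\medskip
\noindent{\it Step 2: on the sphere, $f$ is a polynomial up to second order.} Write $f=P+g$, where $P\in\mathcal F_n$ is the orthogonal projection of $f$ onto $\ker L$. By \eqref{balanced} and Proposition \ref{stability}(i), $g$ has mean zero and
\begin{equation}\label{P}
P(x)=\sum_d|x|^{2-d}H_d(x)\qquad(H_d\in\HH_d,\ d\text{ even},\ 4\leq d\leq M-2).
\end{equation}
As $\ker L$ is finite-dimensional, $\|P\|_\infty=O(\delta)$, and $\nabla P$ is $O(\delta)$-Lipschitz on $\R^n$. In particular, $\|g\|_\infty=O(\delta)$, and the function
$$
g+2|\cdot|^2=\|\cdot\|^2+\bigl(|\cdot|^2-P\bigr)
$$
is convex. By Proposition \ref{lipschitz}, the Lipschitz constant of $f=P+g$ on bounded sets is $O(\delta+\|g\|_\infty^{1/2})$. So \eqref{xi}, \eqref{Phi} and \eqref{positive} give
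$$
0<\Phi(U,0)\leq Lg(U)+C\delta\bigl(\delta+\|g\|_\infty^{1/2}\bigr).
$$
By Proposition \ref{stability}(ii), $\|g\|_\infty\leq C\delta(\delta+\|g\|_\infty^{1/2})$. Consequently,
\begin{equation}\label{g}
\|g\|_\infty\leq C\delta^2\qquad\text{and}\qquad\delta\leq2\|P\|_\infty\leq C\|P\|_2,
\end{equation}
and $f$ is $O(\delta)$-Lipschitz on bounded sets.

If $\ker L\subset\HH_0\oplus\HH_2$, then $P=0$ and \eqref{g} is already a contradiction. But the kernel may be larger: for an equilateral triangle together with its centre, it contains $\HH_4$. The remaining steps deal with this possibility.

\medskip
\noindent{\it Step 3: the second order term.} Let $V(U)$ be the orthogonal projection of
$$
\sum_{j<N}\alpha_j\nabla P(Ua_{Nj})
$$
onto $U(\R^k)^\perp$, and take $z=V(U)/2=O(\delta)$. Define
$$
\xi'=(S',b')=-\Lambda^{-1}\bigl(P(Ua_{ij})\bigr)_{(i,j)\neq(N,1)}
\qquad\text{and}\qquad
w_{ij}(U)=U(a_{ij}+\xi'_{ij})+\chi_iz.
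$$
By \eqref{system}, \eqref{xi} and \eqref{g}, we have $\xi=\xi'+O(\delta^2)$. As $f$ is $O(\delta)$-Lipschitz, it follows that $f(y_i-y_j)=f(w_{ij})+O(\delta^3)$. By Taylor's formula,
$$
P(w_{ij})=P(Ua_{ij})+\bigl\langle\nabla P(Ua_{ij}),\,U\xi'_{ij}+\chi_iz\bigr\rangle+O(\delta^3).
$$
We insert this into \eqref{Phi}. Since $LP=0$ and $|z|^2-\langle V,z\rangle=-|V|^2/4$, we obtain
\begin{equation}\label{expansion}
\Phi\bigl(U,V(U)/2\bigr)=-\frac14|V(U)|^2+Q(U)-\sum_{i>j}\alpha_i\alpha_j\,g(w_{ij}(U))+O(\delta^3),
\end{equation}
where
$$
Q(U)=|b'|^2-\sum_{i>j}\alpha_i\alpha_j\bigl\langle\nabla P(Ua_{ij}),U\xi'_{ij}\bigr\rangle.
$$

Let $P_U$ be the restriction of $P\circ U$ to $\R^k$. It lies in the finite-dimensional space of those elements of $\mathcal F_k$ which agree on $S^{k-1}$ with a polynomial of degree at most $M$. The number $Q(U)$ is the value at $P_U$ of a quadratic form on this space, and this form depends only on $F$. Hence $Q(U)\leq K_1\int_{S^{k-1}}P_U^2$, and so
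\begin{equation}\label{Q}
\int Q(U)\,dU\leq K_1\|P\|_2^2.
\end{equation}

Next, we claim that
\begin{equation}\label{meang}
\int g(w_{ij}(U))\,dU=O(\delta^3).
\end{equation}
Put $v=a_{ij}/|a_{ij}|$, $u=Uv$ and $u'=w_{ij}(U)/|w_{ij}(U)|$. The map $U\longmapsto w_{ij}(U)-Ua_{ij}$ is smooth and depends linearly on $P$, so it is $O(\delta)$ in the $C^1$ norm. The same then holds for $u'-u$. Let $\rho_x$ denote the reflection in the hyperplane $x^\perp$, and let $\Psi(U)=\rho_{u'}\,\rho_{u+u'}\,U$. Then $\Psi(U)v=u'$, and $\Psi$ is $O(\delta)$-close in $C^1$ to the identity map of $SO(n)$. So $\Psi$ is a diffeomorphism with Jacobian $1+O(\delta)$. Changing variables,
$$
\int g(w_{ij}(U))\,dU=\int|w_{ij}(U)|^2\,g(\Psi(U)v)\,dU
=|a_{ij}|^2\int g(Uv)\,dU+O(\delta\|g\|_\infty).
$$
The last integral is zero, and \eqref{meang} follows from \eqref{g}.

\medskip
\noindent{\it Step 4: the choice of the dimension.} For $j<N$, put $u_j=a_{Nj}/|a_{Nj}|$ and $\beta_j=\alpha_j|a_{Nj}|$. By \eqref{P}, $\nabla P(x)$ differs from $\sum_d|x|^{2-d}\nabla H_d(x)$ by a multiple of $x$. So $V(U)$ is the projection onto $U(\R^k)^\perp$ of
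$$
W(U)=\sum_d\sum_{j<N}\beta_j\nabla H_d(Uu_j).
$$
The component of $W(U)$ in $U(\R^k)$ is the image under $U$ of $\sum_{d,j}\beta_j\nabla(H_d\circ U|_{\R^k})(u_j)$. This is a linear function, depending only on $F$, of the polynomials $H_d\circ U|_{\R^k}$. Arguing as for \eqref{Q},
\begin{equation}\label{VW}
\int|V|^2\,dU\geq\int|W|^2\,dU-K_2\sum_d\|H_d\|_2^2=\int|W|^2\,dU-K_2\|P\|_2^2.
\end{equation}
The partial derivatives of $H_d$ belong to $\HH_{d-1}$. Applying \eqref{parseval} to each coordinate of $W$ and using (H4), we get
\begin{equation}\label{W}
\int|W|^2\,dU=\sum_dd(2d+n-2)\|H_d\|_2^2\sum_{i,j<N}\beta_i\beta_j\,G_{d-1,n}(\langle u_i,u_j\rangle).
\end{equation}
By (H3), as $n\to\infty$ the inner sum tends to the squared Euclidean norm of the tensor $\sum_j\beta_ju_j^{\otimes(d-1)}$.

We claim that this tensor is nonzero. The set $E=\{j<N\colon\alpha_j\neq0\}$ contains $1$ and has at least three elements, and it is the support of every nontrivial linear dependence among the $u_j$. Split $E\setminus\{1\}$ into two nonempty sets $E_1$ and $E_2$. For $s=1,2$, the vector $u_1$ is not in the span of $\{u_j\colon j\in E_s\}$, so there is a linear form $\ell_s$ which vanishes on this span and satisfies $\ell_s(u_1)=1$. Then
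$$
\sum_{j<N}\beta_j\,\ell_1(u_j)\,\ell_2(u_j)^{d-2}=\beta_1\neq0,
$$
which proves the claim.

Only degrees $d\leq M-2$ occur in \eqref{W}. Hence there is $\kappa>0$ such that all the inner sums are at least $\kappa$ once $n$ is large in terms of $F$, and then $\int|W|^2\,dU\geq\kappa n\|P\|_2^2$. We fix such an $n$ satisfying also $\kappa n\geq K_2+4K_1+4$. Integrating \eqref{expansion} and using \eqref{Q}, \eqref{meang} and \eqref{VW}, we arrive at
$$
\int\Phi\bigl(U,V(U)/2\bigr)\,dU\leq-\|P\|_2^2+O(\delta^3).
$$
By \eqref{g}, the right-hand side is negative for small $\delta$. This contradicts \eqref{positive}.
\end{proof}

It remains to consider quadruples with exactly three collinear points. As mentioned in the introduction, this case is stated in \cite[Section 5]{Kil}. For completeness, we deduce what we need from Proposition \ref{stability}.

\begin{proposition}\label{collinear}
Let $p,q\in\R^2$ be linearly independent, let $0<t<1$, and let $w=(1-t)p+tq$. Then $\{0,p,q,w\}$ embeds isometrically into $\R^4$ with any balanced norm of sufficiently small deviation.
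\end{proposition}

\begin{proof}
We may assume that $\delta>0$. It is enough to find a linear map $B\colon\R^2\longrightarrow\R^4$ with $\|Bx\|=|x|$ for the four pairwise non-parallel vectors $x=p,\,q,\,p-q,\,w$. The contraction argument of Step 1 gives a continuous family of symmetric operators $S(U)=O(\delta)$ on $\R^2$ such that $B=U(I+S(U))$ satisfies the first three of these equalities. For $h\in\mathcal F_4$, put
$$
Lh(B)=h(Bw)-(1-t)h(Bp)-t\,h(Bq)+t(1-t)h(B(p-q)).
$$
This expression vanishes for $h=|\cdot|^2$ and every $B$. Therefore, by Proposition \ref{lipschitz},
$$
\|Bw\|^2-|w|^2=Lf(B)=Lf(U)+O(\delta^{3/2}).
$$
If the left-hand side has no zero on the connected group $SO(4)$, then $Lf\geq-C\delta^{3/2}$ on $SO(4)$ or $L(-f)\geq-C\delta^{3/2}$ on $SO(4)$. Here $L$ has the form \eqref{defL} with $M=4$, so $\ker L\subset\HH_0\oplus\HH_2$ and $f\perp\ker L$. Proposition \ref{stability}(ii) gives $\delta\leq C\delta^{3/2}$, which is false for small $\delta$.
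\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Subsets of a line embed into every nonzero normed space, so let $k=\dim F\geq2$. Assume (a). If $F$ is affinely independent, we add its barycentre to it, which creates no collinear triple. So we may assume that $F$ has exactly $k+2$ points, and Propositions \ref{reduction} and \ref{circuit} apply. Finally, if $F$ satisfies (b) but not (a), then it consists of three collinear points and a point off their line, and Propositions \ref{reduction} and \ref{collinear} apply.
\end{proof}

\end{document}
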